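\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}_n}
\newcommand{\eps}{\varepsilon}

\title{Exact minimax rates for adaptive Bayesian density regression in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In density regression one estimates the conditional density of a response given $p$ predictors, of which an unknown set of $d$ are relevant. We construct a single prior, free of the sample size $n$ and of all unknown parameters, whose posterior contracts at the exact minimax rate in the integrated Hellinger distance. Our upper and lower bounds hold for all $n$, $p$ and $d$, and agree up to constants that depend only on the range of the smoothness levels. For $\beta$-smooth densities bounded away from zero, the rate is $n^{-\beta/(2\beta+d+1)}+\{d\log(ep/d)/n\}^{1/2}$, capped at one, when the relevant predictors have a bounded density. Over arbitrary designs the first term is multiplied by $d^{\max(1,\beta/2)}$. The results cover all real anisotropic smoothness levels and give the exact dependence on the lower bound of the density, which may be zero. We also show that the Dirichlet spline prior of Shen and Ghosal necessarily loses a logarithmic factor.
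\end{abstract}

\section{Introduction}

We study Bayesian estimation of the conditional density $f_0$ of a response $Y$ given $X=(X_1,\ldots,X_p)$, when $f_0$ depends on only $d$ of the predictors and $p$ may far exceed the sample size $n$. Shen and Ghosal \cite{SG} treated this problem with a prior built from tensor products of B-splines with Dirichlet coefficients. For $\beta$-smooth $f_0$ and $\log p\lesssim n^\alpha$, they obtained the contraction rate
\begin{equation}\label{sg}
\max\bigl\{n^{-(1-\alpha)/2}(\log n)^{t_1},\ n^{-\beta/(2\beta+d+1)}(\log n)^{t_2}\bigr\},\qquad t_1,t_2>0.
\end{equation}
They require $d$ to be fixed, $f_0$ to be bounded away from zero, $\beta$ to be at most the order of the splines, and anisotropic smoothness levels to be integers. They left the minimax rate undetermined.

Rates that are adaptive up to logarithmic factors were later proved by Norets and Pati \cite{NPa} for normal mixtures, and by Li, Linero and Murray \cite{LLM} for tree ensembles with large $p$. Gao and Zhou \cite{GZ} removed the logarithm for univariate densities of smoothness above $1/2$. The result closest to ours is due to Norets and Petterson \cite{NPe}, who obtain an adaptive rate for conditional densities without a logarithm, and a matching lower bound. Their prior depends on $n$. Their exact adaptive rate concerns a fixed number of predictors with a bounded density, a truth bounded away from zero, and smoothness above a threshold that is at least $(d+1)/2$. For densities that may vanish, their adaptive rate has a logarithmic loss. Their classes are ellipsoids for a normalized square root of $f_0$, whereas we follow \cite{SG} in placing H\"older conditions on $f_0$ itself.

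On the minimax side, Birg\'e \cite{Bir} showed that Hellinger rates change when a smooth density is not bounded below. Bilodeau, Foster and Roy \cite{BFR} describe minimax rates for conditional densities up to logarithmic factors. In sparse regression, Yang and Tokdar \cite{YT} identified the rate as the sum of an estimation term and a selection term. Jeong and Ro\v{c}kov\'a \cite{JR} allow $d$ to grow, for smoothness at most one and up to logarithmic factors. McDonald \cite{McD} studies unconditional densities in growing dimension under other losses.

In this paper we find the minimax rate as a function of $n$, $p$, $d$, the smoothness vector, the H\"older radius and the lower bound on $f_0$, and we attain it with one prior. In the setting of \cite{SG}, both logarithms in \eqref{sg} disappear, and none of the four restrictions listed above is needed for optimality. When $d$ grows there are two distinct minimax rates, one for designs with a bounded density and one for arbitrary designs. The same prior attains both.

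The logarithm is removed by letting the spline coefficients follow a random walk in the direction of the response, and by a local entropy bound for linear families of densities. The dependence on $d$ comes from a spline operator of norm $1+O(1/d)$, from an $L_2$ approximation bound free of $d$, and from a smooth partition of unity generated by a Poisson process. We address neither computation nor recovery of the set of relevant predictors.

Section~\ref{s2} contains the approximation results and the prior. The theorems are stated in Section~\ref{s3}, and all proofs are in Section~\ref{s4}.

\section{Bayesian density regression}\label{s2}

\subsection{Notation}

Fix $b\ge1$. All smoothness levels lie in $[1/b,b]$. This is no restriction, because the prior does not involve $b$. Unless stated otherwise, $c,C,C_1,\ldots$ are positive constants that \emph{depend only on $b$}, and those written with a capital letter are at least one.

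For $\beta>0$, let $\underline\beta$ be the largest integer strictly below $\beta$. For a function $u$ on an interval, put
\[
[u]_\beta=\sup_{s\ne t}\frac{|u^{(\underline\beta)}(s)-u^{(\underline\beta)}(t)|}{|s-t|^{\beta-\underline\beta}}.
\]
If $\|u^{(i)}\|_\infty\le\ell^{-i}$ for $i=\underline\beta,\underline\beta+1$, then $[u]_\beta\le2\ell^{-\beta}$.

Write $D=d+1$. For $\bbeta=(\beta_0,\ldots,\beta_d)$ and $L\ge1$, let $\cH(\bbeta,L)$ be the set of continuous $g$ on $[0,1]^D$ with $\|g\|_\infty\le L$ such that, for each $k$, every section $u$ of $g$ parallel to the $k$th axis has $[u]_{\beta_k}\le L$. No mixed derivatives are assumed. Each function in the isotropic or anisotropic classes of \cite{SG} belongs to such a set. Define
\[
\sigma=\sum_{k=0}^d\frac1{\beta_k},\qquad \tau=\sum_{k=0}^d\frac1{\beta_k\wedge2},\qquad \beta^*=\frac D\sigma .
\]
Since $\sigma\ge D/b$, factors exponential in $D$ can be absorbed by a change of scale:
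\begin{equation}\label{absorb}
C^D(L/\delta')^\sigma\le(L/\delta)^\sigma\qquad\text{whenever }\delta'\ge C^b\delta .
\end{equation}
The norm $\|\cdot\|_2$ refers to Lebesgue measure, $|\bk|$ is the sum of the entries of a multi-index, and $\nabla w_j=w_j-w_{j-1}$.

\subsection{B-splines and their tensor products}

Let $B_1,\ldots,B_J$, with $J=K+q-1$, be the B-splines of order $q\ge2$ on $K$ equal subintervals of $[0,1]$; see \cite{dB}. They are nonnegative and sum to one. A tensor product of $D$ standard quasi-interpolants has an error bound exponential in $D$. The first lemma avoids this loss. In both lemmas, $q=\max(2,\lceil b\rceil)$.

\begin{lemma}\label{lsup}
\textup{(a)} Let $D\ge1$ and $K\ge\sqrt D$. There are functionals $\lambda_1,\ldots,\lambda_J$, each a linear combination of at most $q+1$ point evaluations with absolute weights summing to at most $1+C/D$, such that $Qu=\sum_j(\lambda_ju)B_j$ satisfies
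\[
\|u-Qu\|_\infty\le CD^{-1}D^{1\vee(\beta/2)}K^{-\beta}[u]_\beta,\qquad 1/b\le\beta\le b .
\]
The same bound holds for $|\nabla^q(\lambda_ju)|$ for all but at most $3q$ values of $j$.

\textup{(b)} Let $Q_k$ be this operator acting in the $k$th coordinate, with $K_k\ge\sqrt D$ subintervals. For $g\in\cH(\bbeta,L)$,
\[
\|g-Q_0\cdots Q_d\,g\|_\infty\le CL\max_kD^{1\vee(\beta_k/2)}K_k^{-\beta_k}.
\]
\end{lemma}

\begin{remark}
Krieg \cite{Kr} showed that uniform recovery to accuracy $\eps$ of a function on $[0,1]^D$, with partial derivatives up to order $r$ bounded by one, takes between $(c_r\sqrt D\eps^{-1/r})^D$ and $(C_r\sqrt D\eps^{-1/r})^D$ function values when $r$ is even and $\eps$ is small. For odd $r\ge3$ he proved the same lower bound, but his upper bound has $D^{(r+1)/(2r)}$ in place of $\sqrt D$. The operator in (b) uses at most $\prod_k(q+1)J_k$ function values, so it closes this gap.
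\end{remark}

In $L_2$ the power of $D$ can be removed by passing to a sparse-grid space, in the spirit of Smolyak \cite{Sm}. For $\bk\in\mathbb N_0^D$, let $V(\bk)$ be the sum, over $\bl\in\mathbb N_0^D$ with $|\bl|\le D$, of the tensor-product spline spaces with $2^{k_j+l_j}$ subintervals in direction $j$. These spaces increase with $\bk$.

\begin{lemma}\label{ltwo}
We have $\dim V(\bk)\le(8q)^D2^{|\bk|}$. For $g\in\cH(\bbeta,L)$,
\[
\inf_{v\in V(\bk)}\|g-v\|_2\le C_1L\max_j2^{-k_j\beta_j}.
\]
\end{lemma}

\subsection{Data generating process and the prior}

The data $\cD$ consist of independent pairs $(Y_i,X^{(i)})\in[0,1]\times[0,1]^p$, $i=1,\ldots,n$. Here $X^{(i)}$ has an arbitrary distribution $G_i$, and $Y_i$ has conditional density $f_0(\cdot|X^{(i)})$. This covers both random and deterministic predictors. Put $G=n^{-1}\sum_iG_i$, $d\mu=dy\,G(dx)$ and
\[
\rho^2(f,g)=\int(\sqrt f-\sqrt g)^2\,d\mu,\qquad \chi^2(f_0,f)=\int\frac{(f_0-f)^2}{f}\,d\mu .
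\]
For $1\le d\le p$ and $0\le m\le1/2$, let $\cF=\cF(d,\bbeta,L,m)$ be the set of conditional densities $f(y|x)=g(y,x_{i_1},\ldots,x_{i_d})$ with distinct $i_1,\ldots,i_d$, $g\in\cH(\bbeta,L)$ and $g\ge m$.

The spline prior $\Pi_1$ is defined in three steps.
\begin{enumerate}
\item[(A1)] \emph{Prior on the model.} A model consists of a set $S\subset\{1,\ldots,p\}$, an order $q\ge2$, numbers $J_k\ge q$ of B-splines for $k\in\{0\}\cup S$, and an integer $s\ge0$. With $N=J_0\prod_{k\in S}J_k$, its probability is proportional to $\binom p{|S|}^{-2}e^{-4N-2s}$.
\item[(A2)] \emph{Prior on the coefficients.} For each $\bj=(j_k)_{k\in S}$, let $w_{i,\bj}=0$ for $i\le0$ and
\[
\nabla^qw_{i,\bj}=2^{-s}Z_{i,\bj},\qquad i=1,\ldots,J_0,
\]
where $\nabla$ acts on $i$ and the $Z_{i,\bj}$ are independent standard Cauchy variables.
\item[(A3)] \emph{Normalization.} Put $W(y,x)=\sum_{i,\bj}w_{i,\bj}B_i(y)\prod_{k\in S}B_{j_k}(x_k)$ and
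\[
f(y|x)=1+W(y,x)-\int_0^1W(u,x)\,du .
\]
Within each model, condition on the event that $f>0$ everywhere. This event contains $\{\max|w_{i,\bj}|<1/2\}$, so it has positive probability.
\end{enumerate}
Thus $f$ is a tensor-product spline, as in \cite{SG}. Random walks on spline coefficients are familiar from Bayesian P-splines \cite{LB}, and the weight of $S$ is a complexity prior of the kind used in \cite{CV}.

The prior $\Pi_1$ alone is rate-optimal for every fixed $d$, and also for growing $d$ over arbitrary designs. To exploit a bounded design density when $d$ grows, we add a discrete component $\Pi_2$ of the net type used in \cite{GGV}.
\begin{enumerate}
\item[(A4)] \emph{Discrete component.} For each $S$, $q\ge2$ and $\bk\in\mathbb N_0^{|S|+1}$, form $V(\bk)$ in the variables $(y,x_S)$. Fix a $1/4$-net of its $L_2$ unit ball with at most $9^{\dim V(\bk)}$ points. Choose $S$, $q$, integers $s\ge0$, $s'\ge1$, $T\ge0$, indices $\bk_0,\ldots,\bk_T$ and net points $v_t\in V(\bk_t)$, with joint probability proportional to
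\[
\binom p{|S|}^{-2}\exp\Bigl\{-2s-2s'-8\sum_{t=0}^T\dim V(\bk_t)\Bigr\}.
\]
Put $W=\sum_t2^{t-s}v_t$ and $f(y|x)=\max\{W(y,x)-\kappa(x),2^{-s'}\}$, where $\kappa(x)$ is the unique number for which $f(\cdot|x)$ integrates to one.
\end{enumerate}
The weights in (A1) and (A4) are summable, as shown in Section~\ref{s4}. Our prior is $\Pi=(\Pi_1+\Pi_2)/2$. It depends only on $p$.

\section{Posterior contraction rates}\label{s3}

For a prior $\Pi_*$, define the posterior risk
\[
R_n(\Pi_*,f_0)=\E_{f_0}\int\rho^2(f,f_0)\,\Pi_*(df|\cD).
\]
A bound $R_n\le C\eps_n^2$ implies contraction at the rate $\eps_n$, by Markov's inequality. By convexity, it also bounds the risk of the posterior mean. For $A\ge1$, let
\begin{equation}\label{rate}
\eps_n^2(A)=1\wedge\biggl[\inf_{\delta>0}\Bigl\{\frac{\delta^2}{m+\delta}+\frac An\Bigl(\frac L\delta\Bigr)^\sigma\Bigr\}+\frac{d\log(ep/d)}n\biggr].
\end{equation}
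With $\nu=AL^\sigma/n$, the infimum is within absolute constant factors of
\[
\min\bigl\{\nu^{1/(1+\sigma)},\ (\nu^2m^{-\sigma})^{1/(2+\sigma)}\bigr\}.
\]
Theorems \ref{t1}--\ref{t3} hold for all $n\ge1$, $1\le d\le p$, $\bbeta\in[1/b,b]^D$ and $0\le m\le1/2$.

\subsection{Arbitrary designs}

\begin{theorem}\label{t1}
Let $\Pi_*$ be $\Pi_1$ or $\Pi$. For every design, every $L\ge1$ and every $f_0\in\cF(d,\bbeta,L,m)$,
\begin{equation}\label{oracle}
R_n(\Pi_*,f_0)\le C\inf_{\delta>0}\Bigl\{\int\frac{\delta^2}{f_0+\delta}\,d\mu+\frac{D^\tau}n\Bigl(\frac L\delta\Bigr)^\sigma\Bigr\}+C\,\frac{d\log(ep/d)}n .
\end{equation}
In particular, $R_n(\Pi_*,f_0)\le C\eps_n^2(D^\tau)$.
\end{theorem}

Under the assumptions of \cite{SG}, this gives \eqref{sg} with $t_1=t_2=0$, and with $\beta^*$ in place of $\beta$ in the anisotropic case. By \eqref{oracle}, the same rate holds if the lower bound on $f_0$ is replaced by a bound on $\int f_0^{-1}d\mu$.

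\subsection{Designs with a bounded density}

\begin{theorem}\label{t2}
Let $L\ge1$ and $f_0\in\cF(d,\bbeta,L,m)$. Suppose that the marginal of $G$ on the $d$ relevant coordinates has a Lebesgue density bounded by $\bar g$. Then
\[
R_n(\Pi,f_0)\le C\bar g\,\eps_n^2(1).
\]
\end{theorem}

Nothing is assumed about the other $p-d$ predictors.

\subsection{Lower bounds}

\begin{theorem}\label{t3}
There is $L_0$, depending only on $b$, such that the following statements hold for $L\ge L_0$ and i.i.d.\ predictors with a known distribution $G$. The infima are over all estimators.

\textup{(a)} If $G$ is uniform on $[0,1]^p$, then $\inf_{\hat f}\sup_{f_0\in\cF}\E_{f_0}\rho^2(\hat f,f_0)\ge c\,\eps_n^2(1)$.

\textup{(b)} For some $G$, depending on $n$ and $\cF$, we have $\inf_{\hat f}\sup_{f_0\in\cF}\E_{f_0}\rho^2(\hat f,f_0)\ge c\,\eps_n^2(D^\tau)$.
\end{theorem}

Hence Theorems \ref{t1} and \ref{t2} are sharp in $n,p,d,L$ and $m$ simultaneously. For fixed $L$ and $m$, the minimax rate is the smaller of one and the sum of $\{d\log(ep/d)/n\}^{1/2}$ and the following term.
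\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cc}
&m>0&m=0\\ \hline
\text{bounded design density}&n^{-\beta^*/(2\beta^*+D)}&n^{-\beta^*/(2\beta^*+2D)}\\
\text{arbitrary design}&D^{\tau/\sigma}\,n^{-\beta^*/(2\beta^*+D)}&D^{\tau/(2\sigma)}\,n^{-\beta^*/(2\beta^*+2D)}
\end{array}
\]
The last column shows that \eqref{sg} cannot hold uniformly over densities that may vanish, in agreement with the phenomenon found in \cite{Bir}.

\begin{remark}
If all $\beta_k$ equal $\beta$, then $\tau/\sigma=1\vee(\beta/2)$. Suppose also that $d\log(ep/d)=o(n)$. Under the uniform design, uniformly consistent estimation is possible if and only if $d=o(\log n)$. Over arbitrary designs with $d\sim t\log n/\log\log n$, it is possible for $t<\beta\wedge2$ and impossible for $t>\beta\wedge2$.
\end{remark}

\begin{remark}
The mixed derivatives of the functions used to prove (a) obey the same estimates as their pure derivatives. For fixed $d$, the lower bound therefore also holds over all sufficiently large balls of the isotropic H\"older class used in \cite{SG}.
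\end{remark}

Finally, a change of prior was necessary. Let $\Pi_{\rm SG}$ be any fixed prior satisfying conditions (A1)--(A4) of \cite{SG}. We use three of its properties. The splines have a fixed order $q$. Given that $r$ predictors are included, $J_0=j\ge3$ has probability at most $\exp(-c'j^{r+1}\log j)$ for some $c'>0$. Given the model, the coefficient vectors of the functions $B_i(y)/\int B_i$ are independent Dirichlet vectors with a fixed parameter.

\begin{theorem}\label{t4}
Fix $p=d$, $\beta_0=\cdots=\beta_d=\beta$ and $L\ge2$, and let the predictors be i.i.d.\ uniform. There are $f_{0,n}\in\cF(d,\bbeta,L,1/2)$ and $c''>0$ such that
\[
\E_{f_{0,n}}\Pi_{\rm SG}\bigl(\rho(f,f_{0,n})\le c''(\log n/n)^{\beta/(2\beta+d+1)}\,\big|\,\cD\bigr)\to0 .
\]
\end{theorem}

\section{Proofs}\label{s4}

We first state three auxiliary lemmas. All lemmas are proved after the theorems. The first is related to \cite[Theorem 2]{CLM}, which bounds the local Hellinger entropy of the mixtures of finitely many densities. We need to allow signed coefficients and a center outside the model.

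\begin{lemma}\label{lent}
Let $\mathcal A$ be a set of conditional densities contained in a linear space of dimension $N$, with $\rho(f,f_0)\le2t$ for all $f\in\mathcal A$. Then $\mathcal A$ is covered by at most $C_0^N$ $\rho$-balls of radius $t/10$ centered in $\mathcal A$, where $C_0$ is an absolute constant.
\end{lemma}

The next lemma follows the prior mass and testing method of \cite{GGV}, with a root summability condition as in \cite{BC}.

\begin{lemma}\label{lpost}
Let $\Pi_*=\sum_M\pi_M\Pi_M$ be a countable mixture, where $\Pi_M$ is carried by conditional densities in a linear space of dimension $N_M$. Suppose that $\sum_M\pi_M^{1/2}e^{N_M}\le\Gamma$. If $\cB$ is a set of positive conditional densities with $\chi^2(f_0,f)\le\epsilon^2$ for all $f\in\cB$, then
\[
R_n(\Pi_*,f_0)\le C_\Gamma\Bigl\{\epsilon^2+\frac{1-\log\Pi_*(\cB)}n\Bigr\},
\]
where $C_\Gamma$ depends only on $\Gamma$.
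\end{lemma}

The usual products of bump functions lose a factor exponential in $d$ in the lower bound. We replace them by the following systems.

\begin{lemma}\label{lbump}
Let $0<\delta\le1$. For $A=1$ with $G$ uniform on $[0,1]^d$, and for $A=D^\tau$ with a suitable $G$ on $[0,1]^d$, there are finitely many continuous functions $\psi_z\ge0$ on $[0,1]^d$ with $\sum_z\psi_z\le1$ such that:
\begin{enumerate}
\item[\textup{(i)}] for all signs $\omega_z$ and $1\le k\le d$, every section $u$ of $\sum_z\omega_z\psi_z$ in direction $k$ has $[u]_{\beta_k}\le CL/\delta$;
\item[\textup{(ii)}] $G(\max_z\psi_z\ge3/4)\ge1/30$;
\item[\textup{(iii)}] $\int\psi_z\,dG\le C_2^DA^{-1}(\delta/L)^{\sigma-1/\beta_0}$ for every $z$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
\emph{Summability.} We first check that $\Pi_1$ and $\Pi$ satisfy the hypothesis of Lemma~\ref{lpost} with an absolute $\Gamma$. A product of integers that are at least two is at least their sum, so
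\begin{equation}\label{sum}
\sum_{J_0,\ldots,J_r\ge q}\exp\Bigl(-\prod_{k=0}^rJ_k\Bigr)\le(2e^{-q})^{r+1}=:a_{q,r}<\tfrac12,\qquad\sum_{q\ge2,\,r\ge0}a_{q,r}<\infty .
\end{equation}
In (A1), the square root of the unnormalized weight, times $e^N$, is $\binom p{|S|}^{-1}e^{-N-s}$. The sum of these numbers is at most $2\sum a_{q,r}$.

In (A4), regard each atom as a model of dimension one. Let $r=|S|$. We have $9e^{-4}\le e^{-1}$ and $\dim V(\bk)\ge\prod_j(2^{k_j}+q-1)$. By \eqref{sum}, the sum of $e^{-4\dim V(\bk)}$ over $\bk$ and over net points is at most $a_{q,r}$. The square roots of the unnormalized weights therefore sum to at most $\sum_{q,r,s,s'}e^{-s-s'}\sum_{T\ge0}a_{q,r}^{T+1}$, which is finite and free of $p$.

Both normalizing constants are thus finite. They are bounded below by absolute constants, as a single term with $S=\emptyset$ shows. This proves the claim. Since $\Pi\ge\Pi_1/2$, it remains to bound a prior mass under $\Pi_1$.

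\emph{Approximation.} Let $\delta=2^{-s}$ with $s\in\mathbb N_0$, and suppose that $\eta=C_3\delta\le1/2$, where $C_3$ is fixed below. As a function of its $D$ relevant variables, $f_1=(1-\eta)f_0+\eta$ lies in $\cH(\bbeta,L)$. Consider the model with the true $S$, this $s$, $q=\max(2,\lceil b\rceil)$, and
\[
K_k=\bigl\lceil D^{1/(\beta_k\wedge2)}(L/\delta)^{1/\beta_k}\bigr\rceil\ge\sqrt D,\qquad J_k=K_k+q-1 .
\]
Then $N\le(q+1)^DD^\tau(L/\delta)^\sigma$ and $\log(L/\delta)\le bJ_0$. By Lemma~\ref{lsup}(b), the spline $Q_0\cdots Q_df_1$, with coefficients $\theta_{i,\bj}$, is uniformly within $C_4\delta$ of $f_1$, where $C_4$ does not depend on $C_3$. Take $C_3=4(C_4+1)$.

On the event $\{\max|w_{i,\bj}-\theta_{i,\bj}|\le\delta\}$ we have $\|W-f_1\|_\infty\le\eta/4$, and so $\|f-f_1\|_\infty\le\eta/2$. It follows that $f\ge(f_0+\eta)/2>0$ and $|f-f_0|\le\eta(f_0+3/2)$. Put $I(\delta)=\int\delta^2(f_0+\delta)^{-1}d\mu$. Jensen's inequality gives $I(\delta)\ge\delta^2/(1+\delta)$. Hence, on this event,
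\[
\chi^2(f_0,f)\le4\eta^2+9I(\eta)\le CI(\delta).
\]
The conditioning in (A3) can only increase the probability of the event.

\emph{Prior mass.} Fix $\bj$ and drop it from the notation. We have $\theta_i=\lambda_iF$, where $F$ is a linear combination of sections of $f_1$ in the $y$ direction, with total absolute weight at most $(1+C/D)^d\le e^C$. Thus $\|F\|_\infty$ and $[F]_{\beta_0}$ are at most $CL$. Set $\theta_i=0$ for $i\le0$. By Lemma~\ref{lsup}(a), $|\nabla^q\theta_i|\le C\delta$ except for at most $3q$ indices, and $|\nabla^q\theta_i|\le CL$ for all indices. The errors $e_i=w_i-\theta_i$ satisfy
\[
e_i=\delta Z_i-\nabla^q\theta_i-\sum_{l=1}^q(-1)^l\binom qle_{i-l}.
\]
Suppose that all earlier errors are at most $\delta$ in absolute value. Then $|e_i|\le\delta$ holds when $Z_i$ falls in a certain interval of length two, centered within $2^q+|\nabla^q\theta_i|/\delta$ of zero. This has conditional probability at least $c$ at ordinary indices and at least $c(\delta/L)^2$ at exceptional ones. Therefore $\max_i|e_i|\le\delta$ has probability at least $c^{J_0}(\delta/L)^{6q}\ge e^{-CJ_0}$.

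The $N/J_0$ walks are independent, so the event above has probability at least $e^{-CN}$ within the model. Since $s\le CN$, the model has probability at least $c\binom pd^{-2}e^{-CN}$. Lemma~\ref{lpost} now gives
\begin{equation}\label{pre}
R_n(\Pi_*,f_0)\le C\Bigl\{I(\delta)+\frac{(q+1)^DD^\tau}n\Bigl(\frac L\delta\Bigr)^\sigma+\frac{d\log(ep/d)}n\Bigr\}.
\end{equation}

\emph{Removing the factor $(q+1)^D$.} For arbitrary $\delta>0$, let $\delta'$ be the integer power of two in $[(q+1)^b\delta,\,2(q+1)^b\delta)$. If $C_3\delta'\le1/2$, apply \eqref{pre} at $\delta'$, and use \eqref{absorb} and $I(\delta')\le(\delta'/\delta)^2I(\delta)$. Otherwise $I(\delta)\ge c$, and the trivial bound $R_n\le2$ suffices. This proves \eqref{oracle}. The last assertion follows from $f_0\ge m$ and $R_n\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\delta=2^{-s}\le1/2$ and $f_1=(1-\delta)f_0+\delta$. Then $f_1\in\cH(\bbeta,L)$ and $f_1\ge(m+\delta)/2$. We construct one atom of $\Pi_2$, with the true $S$ and $q=\max(2,\lceil b\rceil)$. Choose $s'$ so that $a=2^{-s'}$ lies in $((m+\delta)/4,(m+\delta)/2]$. Then $1\le s'\le s+2$.

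Put $r_t=2^t\delta$, and let $T$ be the least integer with $r_T\ge L$. For $0\le t\le T$, let $\bk_t$ be the least multi-index with $C_1L2^{-k_{t,j}\beta_j}\le r_t/4$ for all $j$. The spaces $V_t=V(\bk_t)$ decrease in $t$. By Lemma~\ref{ltwo}, $f_1$ is within $r_t/4$ of $V_t$ in $L_2$. Since $r_t<2L$ and $1/b\le\sigma\le bD$, the same lemma gives
\[
\sum_{t=0}^T\dim V_t\le C^D\sum_{t\ge0}(L/r_t)^\sigma\le C_5^D(L/\delta)^\sigma .
\]
Start from $W_{T+1}=0$, and suppose that $W_{t+1}\in V_t$ satisfies $\|f_1-W_{t+1}\|_2\le r_t$. The projection of $f_1-W_{t+1}$ on $V_t$ is within $r_t/4$ of $r_tv_t$ for some net point $v_t$. Then $W_t=W_{t+1}+r_tv_t$ satisfies $\|f_1-W_t\|_2\le r_t/2=r_{t-1}$. By induction, $W=W_0$ has $\|f_1-W\|_2\le\delta$.

Let $f$ be obtained from $W$ as in (A4). The function $W-\kappa-f$ is nonpositive, and it vanishes except where $f=a\le f_1$. Hence, for every $x$,
\[
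\int(W-f)(f_1-f)\,dy=\int(W-\kappa-f)(f_1-f)\,dy\le0 .
\]
This implies $\|f-f_1\|_2\le\|W-f_1\|_2\le\delta$. Next, $(f-f_0)^2\le2(f-f_1)^2+2\delta^2(1+f_0^2)$ and $f_0^2\le4f_1^2\le8f^2+8(f-f_1)^2$. Dividing by $f\ge a$ and integrating gives
\[
\chi^2(f_0,f)\le\frac{6\bar g\delta^2+2\delta^2}a+16\delta^2\le\frac{C\bar g\delta^2}{m+\delta},
\]
since $\bar g\ge1$. As $s\le C(L/\delta)^\sigma$, we also have $-\log\Pi\{f\}\le C^D(L/\delta)^\sigma+2d\log(ep/d)$. Apply Lemma~\ref{lpost} with $\cB=\{f\}$, and remove the factor $C^D$ as in the last step of the preceding proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
It suffices to bound the risk below by each of the two terms of \eqref{rate}, capped at one. In (b) we then take the design that belongs to the larger term. We use the methods of Assouad and Fano; see \cite{Ts}.

\emph{The estimation term.} Let $\delta_*$ solve $\delta^2/(m+\delta)=A(L/\delta)^\sigma/n$. The infimum in \eqref{rate} is at most $2\delta_*^2/(m+\delta_*)$. Put $\delta=\min(C_2^{-b}\delta_*,1/4)$ and $m'=m+\delta$. By \eqref{absorb},
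\begin{equation}\label{cal}
n\,\frac{\delta^2}{m'}\,C_2^DA^{-1}\Bigl(\frac\delta L\Bigr)^\sigma\le1,\qquad\frac{\delta^2}{m'}\ge c\Bigl(1\wedge\frac{\delta_*^2}{m+\delta_*}\Bigr).
\end{equation}
Take $G$ and $\psi_z$ from Lemma~\ref{lbump} on the first $d$ coordinates, and let the other predictors be independent and uniform.

Fix a $C^\infty$ density $v$ on $[0,1]$ that vanishes on $[0,1/2]$. Fix a $C^\infty$ function $\zeta$ supported in $(0,1)$, with $\int\zeta=0$, $|\zeta|\le1$, and $|\zeta|=1$ on a set of measure at least $1/2$. Let $K=\lceil(L/\delta)^{1/\beta_0}\rceil$ and $\zeta_i(y)=\zeta(2Ky-i+1)$ for $1\le i\le K$. The $\zeta_i$ have disjoint supports in $[0,1/2]$. For signs $\omega_{i,z}$, put
\[
f_\omega(y|x)=m'+(1-m')v(y)+a\delta\sum_{i,z}\omega_{i,z}\zeta_i(y)\psi_z(x).
\]
By Lemma~\ref{lbump}(i) and the choice of $K$, the last term has H\"older seminorm at most $CaL$ in each direction. Thus $f_\omega\in\cF$ and $f_\omega\ge m'/2$, provided that $a=a(b)\le1/2$ is small and $L_0$ is large.

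If $\omega$ and $\omega'$ differ only at $(i,z)$, then Lemma~\ref{lbump}(iii) and \eqref{cal} give
\[
\chi^2(f_\omega,f_{\omega'})\le\frac{\delta^2}{m'K}\int\psi_z\,dG\le\frac1n .
\]
The Kullback--Leibler divergence between the two laws of $\cD$ is then at most one, and their total variation distance is at most $2^{-1/2}$ by Pinsker's inequality. For uniformly random $\omega$, every guess of $\omega_{i,z}$ is therefore wrong with probability at least $1/7$.

Consider a point with $|\zeta_i(y)|=1$ and $\psi_z(x)\ge3/4$ for some $i,z$. There $f_\omega-m'$ has the sign of $\omega_{i,z}\zeta_i(y)$ and absolute value in $[a\delta/2,a\delta]$. With probability at least $1/7$, the number $\hat f(y|x)-m'$ fails to have this sign, and then
\[
\bigl(\hat f^{1/2}-f_\omega^{1/2}\bigr)^2\ge\bigl(\sqrt{m'}-f_\omega^{1/2}\bigr)^2\ge a^2\delta^2/(20m').
\]
By Lemma~\ref{lbump}(ii), such points have $\mu$-measure at least $1/120$. The average risk is thus at least $c\delta^2/m'$, and \eqref{cal} gives the required bound.

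\emph{The selection term.} Let $G$ be uniform. Let $\omega$ range over the vectors in $\{0,\ldots,8\}^p$ with exactly $d$ nonzero entries. Their number $M$ is at least $(8p/d)^d\ge8$. Put
\[
f_\omega(y|x)=1+a\cos\{2\pi(y+\omega\cdot x)\},\qquad a^2=\min\{1/4,(\log M)/(2n)\}.
\]
These densities lie in $\cF$ if $L_0$ is large. By orthogonality, $\rho^2(f_\omega,f_{\omega'})\ge\|f_\omega-f_{\omega'}\|_2^2/6=a^2/6$ for $\omega\ne\omega'$. The Kullback--Leibler divergence of the law of $\cD$ under $f_\omega$ from its law under $f\equiv1$ is at most $na^2/2\le(\log M)/4$. By Fano's inequality, every guess of $\omega$ has average error probability at least $1-1/4-\log2/\log M\ge5/12$. The risk is therefore at least a constant multiple of $a^2$, and so of $1\wedge\{d\log(ep/d)/n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
In this proof the constants may also depend on $d$ and on the prior. Let
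\[
K=\bigl\lceil H(n/\log n)^{1/(2\beta+D)}\bigr\rceil,\qquad a=c_1K^{-\beta},\qquad f_0=1+a\cos\{2\pi K(y+x_1+\cdots+x_d)\}.
\]
Here $c_1\le1/4$ is small enough that $f_0\in\cF$ for every $K$, and $H$ is a large constant. On $\cB=\{\|f-1\|_\infty\le a\}$ we have $\chi^2(f_0,f)\le6a^2$. In any fixed model, the density $1$ has coefficient vectors in the interior of the simplex. Hence $-\log\Pi_{\rm SG}(\cB)=O(\log n)=o(na^2)$. By \eqref{den} below and Markov's inequality, the integrated likelihood ratio exceeds $e^{-7na^2}$ with probability tending to one.

Let $\mathcal E$ be the event that all $d$ predictors are included and $J_0>K/q$. We have $na^2\le H^{-(2\beta+D)}K^D\log n$. So, for large $H$ and $n$,
\[
\Pi_{\rm SG}(\mathcal E)\le\exp(-cK^D\log K)\le e^{-8na^2}.
\]
The integral of the likelihood ratio over $\mathcal E$ has mean at most $\Pi_{\rm SG}(\mathcal E)$. The posterior probability of $\mathcal E$ therefore tends to zero in mean.

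Outside $\mathcal E$, there is a coordinate direction such that $f-1$ changes sign at most $K$ times on every line in that direction. Each such line contains $2K-1$ consecutive half-periods of the cosine, delimited by its zeros. Call a half-period missed if $(f-1)(f_0-1)\le0$ throughout it. Two adjacent half-periods that are not missed force a sign change of $f-1$, so at least $(K-2)/2$ are missed. On each of them $(\sqrt f-\sqrt{f_0})^2\ge(f_0-1)^2/5$, and the right side integrates to $a^2/(20K)$. Hence $\rho(f,f_0)\ge ca$ outside $\mathcal E$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lsup}]
Let $h=1/K$. Let $t_1\le\cdots\le t_{J+q}$ be the knots, with $q$-fold knots at the endpoints and $t_{q+i}=ih$ for $0\le i\le K$. Let $\xi_j$ be the mean of $t_{j+1},\ldots,t_{j+q-1}$. Let $e_{j,i}$ be the $i$th elementary symmetric function of $t_{j+1}-\xi_j,\ldots,t_{j+q-1}-\xi_j$, divided by $\binom{q-1}i$. Then $e_{j,0}=1$, $e_{j,1}=0$ and $|e_{j,i}|\le(qh)^i$.

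Marsden's identity \cite[Chapter IX]{dB} states that $(x-z)^{q-1}=\sum_jB_j(x)\prod_{l=1}^{q-1}(t_{j+l}-z)$. The polynomials $(x-z)^{q-1}$ span those of degree below $q$. So any such polynomial $P$ has $j$th B-spline coefficient
\begin{equation}\label{marsden}
P(\xi_j)+\sum_{i=2}^{q-1}e_{j,i}P^{(i)}(\xi_j)/i! .
\end{equation}
We estimate the derivatives in \eqref{marsden} on the longer scale $\ell=\sqrt D\,h\le1$. Choose an interval in $[0,1]$ of length $\ell$ that contains $\xi_j$. Let $I_ju$ be the polynomial interpolating $u$ at $q$ equally spaced points of this interval, including its endpoints. Define
\[
\lambda_ju=u(\xi_j)+\sum_{i=2}^{q-1}e_{j,i}(I_ju)^{(i)}(\xi_j)/i! .
\]
By scaling, $(I_ju)^{(i)}(\xi_j)$ is a combination of values of $u$ with total absolute weight at most $C\ell^{-i}$. The sum over $i\ge2$ thus has total absolute weight at most $C(h/\ell)^2=C/D$. By \eqref{marsden}, $Q$ reproduces polynomials of degree below $q$.

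Let $P_x$ be the Taylor polynomial of $u$ at $x$ of degree $\underline\beta<q$, so that $|u-P_x|(z)\le[u]_\beta|z-x|^\beta$. If $|\xi_j-x|\le qh$, then
\begin{equation}\label{local}
|\lambda_j(u-P_x)|\le C[u]_\beta\bigl(h^\beta+D^{-1}\ell^\beta\bigr)\le2C[u]_\beta D^{-1}D^{1\vee(\beta/2)}h^\beta .
\end{equation}
This applies whenever $B_j(x)\ne0$. Since $Qu(x)-u(x)=Q(u-P_x)(x)$, the first bound in (a) follows.

For $q-1\le j\le K+1$, the numbers $e_{j,i}$ do not depend on $j$, and $\xi_j$ is affine in $j$ with slope $h$. In this range \eqref{marsden} is a polynomial in $j$ of degree below $q$. Hence $\nabla^q(\lambda_jP)=0$ for $2q-1\le j\le K+1$. Taking $P=P_{\xi_j}$ and applying \eqref{local} to the indices $j-q,\ldots,j$ gives the second bound in (a).

For (b), write $g-Q_0\cdots Q_dg=\sum_{k=0}^dQ_0\cdots Q_{k-1}(g-Q_kg)$. Each product of operators has norm at most $(1+C/D)^D\le e^C$. Now apply (a) to each of the $D$ terms.
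\end{proof}

\begin{proof}[Proof of Lemma \ref{ltwo}]
There are $\binom{2D}D\le4^D$ indices $\bl$ with $|\bl|\le D$, and each contributes a space of dimension at most $q^D2^{|\bk|+D}$. This gives the dimension bound.

Let $\delta=L\max_j2^{-k_j\beta_j}$. Let $E_{j,l}$ be the orthogonal projection, acting in coordinate $j$, on the splines with $2^{k_j+l}$ subintervals, and put $E_{j,-1}=0$. Lemma~\ref{lsup}(a) with $D=1$, applied to sections, gives $\|g-E_{j,l}g\|_2\le C\delta2^{-l/b}$. The operators $R_{\bl}=\prod_j(E_{j,l_j}-E_{j,l_j-1})$ are mutually orthogonal projections that sum to the identity. Therefore
\[
D\sum_{|\bl|>D}\|R_{\bl}g\|_2^2\le\sum_{\bl}|\bl|\,\|R_{\bl}g\|_2^2=\sum_{j=0}^d\sum_{l\ge0}\|g-E_{j,l}g\|_2^2\le CD\delta^2 .
\]
The function $\sum_{|\bl|\le D}R_{\bl}g\in V(\bk)$ has the required accuracy.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lent}]
Let $V\subset L_1(\mu)$ be the span of $\mathcal A$, and put $\Psi(u)=\int u^2/(f_0+|u|)\,d\mu$, with $0/0=0$. The functional $\Psi$ is even, convex and continuous on $L_1(\mu)$, and $\Psi(0)=0$. Thus $U=\{u\in V:\Psi(u)\le16t^2\}$ is the unit ball of a seminorm on $V$.

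Since $(\sqrt f+\sqrt{f_0})^2\le4(f_0+|f-f_0|)$, we have $\Psi(f-f_0)\le4\rho^2(f,f_0)\le16t^2$ on $\mathcal A$. By convexity, $(f-g)/2\in U$ for $f,g\in\mathcal A$. Let $\gamma=1/4800$. The usual volume argument yields at most $(1+4\gamma^{-2})^N$ points of $\mathcal A$ such that every $f\in\mathcal A$ has $f-g\in\gamma^2U$ for one of these points $g$. By convexity again, $\Psi(f-g)\le16\gamma^2t^2$.

Where $f\vee g\ge\gamma f_0$, we have
\[
(\sqrt f-\sqrt g)^2\le\frac{(f-g)^2}{f\vee g}\le\frac2\gamma\,\frac{(f-g)^2}{f_0+|f-g|}.
\]
Elsewhere, $(\sqrt f-\sqrt g)^2\le\gamma f_0\le4\gamma(\sqrt f-\sqrt{f_0})^2$. Hence $\rho^2(f,g)\le32\gamma t^2+16\gamma t^2=t^2/100$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lpost}]
We first construct a test of the Le Cam--Birg\'e type. Suppose that $\rho(f_1,f_0)\ge t$. Put $u=(f_1-f_0)/(f_1+f_0)\in[-1,1]$ and $\Delta=\int u^2(f_0+f_1)\,d\mu\ge t^2$. Then $\int uf_1\,d\mu=\Delta/2=-\int uf_0\,d\mu$. If $\rho(f,f_1)\le t/10$, the triangle and Cauchy--Schwarz inequalities give
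\[
\int u^2f\,d\mu\le1.21\Delta,\qquad\Bigl|\int u(f-f_1)\,d\mu\Bigr|\le0.21\Delta .
\]
Let $\Sigma=\sum_iu(Y_i,X^{(i)})$. From $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
\[
\E_{f_0}e^{\Sigma/10}\le e^{n\Delta(-0.05+0.01)},\qquad\E_fe^{-\Sigma/10}\le e^{n\Delta(-0.029+0.0121)}.
\]
Both errors of the test $\mathbf 1\{\Sigma>0\}$ are therefore at most $e^{-nt^2/60}$.

Let $\Lambda_f=\prod_i(f/f_0)(Y_i|X^{(i)})$. For $f\in\cB$ we have $\E_{f_0}\Lambda_f^{-1}\le e^{n\chi^2(f_0,f)}$. By Jensen's inequality, for any prior,
\begin{equation}\label{den}
\E_{f_0}\Bigl(\int\Lambda_f\,d\Pi_*\Bigr)^{-1}\le e^{n\epsilon^2}/\Pi_*(\cB).
\end{equation}
Let $z\ge z_0=1+n\epsilon^2-\log\Pi_*(\cB)$. Then $\int\Lambda_f\,d\Pi_*\ge e^{-2z}$ with probability at least $1-e^{-z}$.

Let $\mathcal M=\{M:\pi_M\ge e^{-6z}\}$. It has at most $e^{6z}$ elements, each with $N_M\le3z+\log\Gamma$. The other models have total mass at most $\Gamma e^{-3z}$. Put $t^2=Hz/n$. In each model of $\mathcal M$, cover each shell $\{2^jt<\rho(f,f_0)\le2^{j+1}t\}$, $j\ge0$, by Lemma~\ref{lent}. Let $\phi$ be the maximum of the tests associated with all the centers. If $H=H(\Gamma)\ge180$ is large enough, then
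\[
\E_{f_0}\phi\le e^{6z}C_0^{3z+\log\Gamma}\sum_{j\ge0}e^{-4^jHz/60}\le e^{-z},\qquad
\E_{f_0}\Bigl[(1-\phi)\int_{\rho(f,f_0)>t}\Lambda_f\,d\Pi_*\Bigr]\le(1+\Gamma)e^{-3z}.
\]
Together these bounds give $\E_{f_0}\Pi_*(n\rho^2(f,f_0)>Hz\,|\,\cD)\le(3+\Gamma)e^{-z}$ for all $z\ge z_0$. Integration in $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lbump}]
Put $\ell_k=(\delta/L)^{1/\beta_k}$. Then $\ell_k^{-\beta_k}=L/\delta$ and $\prod_{k=1}^d\ell_k=(\delta/L)^{\sigma-1/\beta_0}$.

\emph{The case $A=D^\tau$.} We use an anisotropic form of the radial bumps of \cite{Kr}. Let $\alpha_k=\beta_k\wedge2$ and $\Phi(x)=\sum_{k=1}^d|x_k/\ell_k|^{\alpha_k}$. Choose a maximal set $\mathcal Z\subset[0,1]^d$ with $\Phi(z-z')>4$ for distinct points. It is finite; let $G$ be uniform on it. By maximality,
\[
|\mathcal Z|^{-1}\le\operatorname{vol}\{\Phi\le4\}\le e^{4D}\int_{\mathbb R^d}e^{-D\Phi}\le C^D\prod_{k=1}^d\ell_kD^{-1/\alpha_k}.
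\]
Fix a $C^\infty$ function $\varphi:\mathbb R\to[0,1]$ with $\varphi(0)=1$ that vanishes on $[1,\infty)$, and put $\psi_z(x)=\varphi(\Phi(x-z))$. The supports are disjoint, because $\Phi(x-x')\le2\Phi(x)+2\Phi(x')$. Hence (ii) holds and $\int\psi_z\,dG=|\mathcal Z|^{-1}$. Since $D^{1/\alpha_0}\le C^D$, this gives (iii).

For (i), the function $u\mapsto\varphi(a+|u|^{\alpha_k})$ has $\beta_k$-seminorm at most $C$ on $\mathbb R$, uniformly in $a\ge0$. For $\beta_k\le1$ this follows from the Lipschitz property of $\varphi$. For $1<\beta_k\le2$, the derivative vanishes outside $(-1,1)$, and on $[-1,1]$ it is the product of a Lipschitz function and $|u|^{\beta_k-1}\operatorname{sign}u$. For $\beta_k>2$, the function is smooth with uniformly bounded derivatives. Thus sections of $\psi_z$ have seminorm at most $C\ell_k^{-\beta_k}$. At most two summands of $\sum_z\omega_z\psi_z$ contribute at any pair of points, and (i) follows.

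\emph{The case $A=1$.} We build a random partition of unity; compare \cite{LN} for the use of such partitions in Lipschitz extension. Let $\phi(u)=(1+u^2)^{1/2}-1$, and now put $\Phi(x)=\sum_{k=1}^d\phi(x_k/\ell_k)$. For a finite set $\mathcal Z\subset\mathbb R^d$, define
\[
W_z(x)=e^{2d-\Phi(x-z)},\qquad Z=\tfrac16+\sum_{z\in\mathcal Z}W_z,\qquad\psi_z=W_z/Z .
\]
Every derivative of $\phi$ of positive order is bounded, so $|\partial_k^iW_z|\le C\ell_k^{-i}W_z$ for $i\le\lceil b\rceil$. The $i$th derivatives of both $Z$ and $\sum_z\omega_zW_z$ are therefore at most $C\ell_k^{-i}Z$ in absolute value. The quotient rule gives $|\partial_k^i\sum_z\omega_z\psi_z|\le C\ell_k^{-i}$, which implies (i). The same argument applies to mixed derivatives. Since $\phi(u)\ge|u|-1$,
\[
\int\psi_z\,dG\le6\int_{\mathbb R^d}W_z\le6(2e^3)^d\prod_{k=1}^d\ell_k,
\]
which is (iii). Both properties hold for every $\mathcal Z$.

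It remains to choose $\mathcal Z$ so that (ii) holds. Let $\mathrm v(s)=\operatorname{vol}\{\Phi\le s\}$. Since $\Phi$ is convex and $\Phi(0)=0$,
\[
\mathrm v(2d+u)\le\Bigl(1+\frac u{2d}\Bigr)^d\mathrm v(2d)\le e^{u/2}\,\mathrm v(2d),\qquad u\ge0 .
\]
Let $\mathcal Z$ be a Poisson process of intensity $1/\{12\,\mathrm v(2d)\}$ on a bounded box containing $[0,1]^d+\{\Phi\le2d\}$. Fix $x\in[0,1]^d$. With probability $e^{-1/12}/12$, exactly one point $z$ has $\Phi(x-z)\le2d$, and this point has $W_z(x)\ge1$. The sum of $W_{z'}(x)$ over the points with $\Phi(x-z')>2d$ is independent of that event. Its mean is at most
\[
\frac1{12\,\mathrm v(2d)}\int_0^\infty e^{-u}\{\mathrm v(2d+u)-\mathrm v(2d)\}\,du\le\frac1{12},
\]
so it is at most $1/6$ with probability at least $1/2$. When both events occur, $\psi_z(x)\ge3/4$. Thus $\max_z\psi_z(x)\ge3/4$ has probability at least $e^{-1/12}/24>1/30$ for every $x$. By Fubini's theorem, some realization of $\mathcal Z$ satisfies (ii).
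\end{proof}

\end{document}
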